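\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Rot}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}\,}

\begin{document}

\title[]{Constrained ergodic optimization for typical Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a subshift of finite type, a typical Lipschitz function is maximized by a periodic orbit. We determine when this persists under a locally constant constraint with values in $\Q^d$. If the prescribed rotation vector is rational, then for an open, dense and prevalent set of Lipschitz functions the relative maximizing measure is unique and is carried by at most $d+1$ periodic orbits. If it is an irrational interior point of the rotation set, then there is a nonempty open set of Lipschitz functions with no finitely supported relative maximizing measure.
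\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\sigma)$ be an irreducible one-sided subshift of finite type and $\cM_\sigma(\Omega)$ the set of its invariant Borel probability measures. Fix $\theta\in(0,1)$ and put $\dist(x,y)=\theta^{\min\{i:\,x_i\ne y_i\}}$. We write $\Lip(\Omega)$ for the Banach space of Lipschitz functions, whose norm $\|f\|$ is the sum of $\|f\|_\infty$ and the Lipschitz constant. Since $\theta$ is arbitrary, this covers every H\"older class.

A {\it constraint} is a continuous function $\varphi:\Omega\to\R^d$. The {\it rotation vector} of $\mu\in\cM_\sigma(\Omega)$ is $\rv_\varphi(\mu)=\int\varphi\,d\mu$, and these vectors form the {\it rotation set} $\Rot(\varphi)$. For $h\in\Rot(\varphi)$ and $f\in\Lip(\Omega)$ put
\begin{align*}
\beta^\varphi_h(f)&=\max\Big\{\int f\,d\mu:\mu\in\rv_\varphi^{-1}(h)\Big\},\\
\cM^\varphi_h(f)&=\Big\{\mu\in\rv_\varphi^{-1}(h):\int f\,d\mu=\beta^\varphi_h(f)\Big\}.
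\end{align*}
The elements of $\cM^\varphi_h(f)$ are the {\it relative maximizing measures}. A constant constraint gives ordinary ergodic optimization.

The central problem of the unconstrained theory, posed by Hunt and Ott \cite{HO} and by Yuan and Hunt \cite{YH}, is whether the maximizing measure of a typical regular function is periodic (see \cite{Boc}). Contreras \cite{Con} proved this for an open and dense set of Lipschitz functions, and his theorem was extended to hyperbolic systems in \cite{HLMXZ}. The measure-theoretic version, in which typical means prevalent, was studied in \cite{BZ,DLZ,GSZ}. For Lipschitz functions on subshifts of finite type it was recently proved by Hao, Koval and Li \cite{HKL}.

The constrained problem was formulated by Garibaldi and Lopes \cite{GL}, after the work of Mather \cite{Mat} and Ma\~n\'e \cite{Man} on action-minimizing measures with prescribed homology. For Lagrangians on surfaces, a rational homology class forces periodicity for topological reasons (see \cite{Mas}). A subshift offers no such mechanism. Garibaldi and Lopes proved generic uniqueness, and showed that periodic orbits satisfying a rational constraint approximate the action under a recurrence hypothesis. Motonaga and Shinoda \cite{MS} considered a locally constant $\varphi$ with values in $\Q^d$ and a rational interior point $h$. They proved that periodic measures are dense in $\rv_\varphi^{-1}(h)$, and deduced from the method of Morris \cite{Mor} that relative maximizing measures of generic {\it continuous} functions have zero entropy.

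In this paper we solve the problem of typical periodicity for these constraints. The unconstrained theorems do not apply to it. Although a relative maximizing measure with interior rotation vector maximizes $f+c\cdot\varphi$ for some $c\in\R^d$, the multiplier $c$ depends on $f$, and it can keep $f+c\cdot\varphi$ in the exceptional set for a whole open set of functions $f$. We show that whether this happens is decided by the arithmetic of $h$.

A {\it multicycle} is a nonzero finite sum $\Gamma$ of counting measures of periodic orbits, with repetitions allowed. Its {\it length} is its total mass. We write $\Gamma(f)=\int f\,d\Gamma$, and $\Gamma[w]$ is the mass of the cylinder $[w]$, that is, the number of occurrences of the word $w$ in $\Gamma$. An invariant measure is {\it elementary} if it is a convex combination of periodic measures whose rotation vectors are affinely independent. Thus it involves at most $d+1$ orbits.

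We call $\mu\in\cM_\sigma(\Omega)$ {\it rigid} if there is $C_0>0$ with the following property. Let $n\ge2$, and let $\Gamma,\Gamma'$ be multicycles of the same length $T$ with $\Gamma(\varphi)=\Gamma'(\varphi)$. Suppose that every word of length $n$ occurring in $\Gamma$ or $\Gamma'$ has positive $\mu$-measure. Then
\[
\Gamma[w]=\Gamma'[w]\quad\text{for all words $w$ with } |w|\le n-C_0\log(nT).
\]
Our first result is combinatorial.

\begin{maintheorem}\label{structure}
Let $\varphi:\Omega\to\Q^d$ be locally constant. Every rigid measure whose rotation vector belongs to $\Q^d$ is elementary.
\end{maintheorem}

We shall see that all relative maximizing measures of a prevalent function are rigid. This leads to the main theorem.

\begin{maintheorem}\label{main}
Let $(\Omega,\sigma)$ be an irreducible subshift of finite type, $\varphi:\Omega\to\Q^d$ a locally constant function and $h\in\Rot(\varphi)\cap\Q^d$. There is an open, dense and prevalent set $\mathcal O\subset\Lip(\Omega)$ such that every $f\in\mathcal O$ has a unique relative maximizing measure. This measure is supported on at most $d+1$ periodic orbits, and it does not change under small perturbations of $f$.
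\end{maintheorem}

\begin{remark}
For a constant constraint, Theorem \ref{main} reduces to the theorem of \cite{Con} for subshifts of finite type together with the theorem of \cite{HKL}. Our proof uses neither. There are only countably many triples $(d,\varphi,h)$, so a single residual and prevalent set of functions has finitely supported relative maximizing measures for all rational constraints at once.
\end{remark}

\begin{remark}
Boundary points $h$ are allowed. For interior points the number $d+1$ is optimal, because by Lemma \ref{locking} every elementary measure in $\rv_\varphi^{-1}(h)$ is the relative maximizing measure of an open set of functions.
\end{remark}

The rationality of $h$ cannot be dropped for any $\Omega$ and $\varphi$.

\begin{maintheorem}\label{irrational}
Let $\varphi:\Omega\to\Q^d$ be locally constant and let $h\notin\Q^d$ be an interior point of $\Rot(\varphi)$. There is a nonempty open set of functions $f\in\Lip(\Omega)$ for which no measure in $\cM^\varphi_h(f)$ has finite support.
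\end{maintheorem}

Hence, in the interior of the rotation set, periodic optimization is typical if and only if $h$ is rational. We make no claim about constraints that are not locally constant.

The role of rationality is as follows. For a rigid measure with rational rotation vector, the masses of the words of length $n$ are rational numbers. If the support is infinite, their common denominator exceeds $n$. We show that this denominator is at most polynomial in $n$, and that it can grow only near a length at which a very short periodic orbit disappears from the language of the support. Such lengths are too rare to produce linear growth.

Three of our tools are borrowed. The counting in Lemma \ref{entropy} adapts an argument of Bressaud and Quas \cite{BQ}. Proposition \ref{isolation} is a version of the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV} (see also \cite{BV}). The exchange argument for Theorem \ref{irrational} is the classical one by which convexity selects Sturmian configurations \cite{Hub,Bou00,Jen}.

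In \S\ref{sec:structure} we study rigid measures and prove Theorem \ref{structure}. In \S\ref{sec:typical} we show that rigidity is typical and prove Theorem \ref{main}. Theorem \ref{irrational} is proved in Appendix \ref{app}.

\section{Structure of rigid measures}\label{sec:structure}

\subsection{Symbolic dynamics and Rauzy graphs}
Passing to a higher block presentation changes the metric by a bounded factor, and changes only the constant in the definition of rigidity. We therefore assume in the rest of the paper that $\Omega$ is a one-step Markov shift on an alphabet $\cA$ and that $\varphi(x)$ depends only on $x_0$. After multiplying $\varphi$ by an integer we assume that it takes values in $\Z^d$. Put
\[
k=d+1,\qquad \Phi=(1,\varphi):\cA\to\Z^k .
\]
For a multicycle $\Gamma$ we also write $\Phi(\Gamma)$ for $\Gamma(\Phi)$. Periodic orbits $P_i$ have affinely independent rotation vectors exactly when the vectors $\Phi(P_i)$ are linearly independent.

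Throughout this section $\mu$ is a rigid measure and $K=\supp\mu$. Its rotation vector is arbitrary until \S\ref{sec:rational}. Let $\cL_n$ be the set of words of length $n$ with positive measure, and let $p(n)=\#\cL_n$. For $n\ge2$ the {\it Rauzy graph} $G_n$ has vertex set $\cL_{n-1}$ and edge set $\cL_n$, each edge leading from its prefix to its suffix. Paths are directed and may repeat vertices.

Let $Z_n$ be the space of {\it circulations} on $G_n$, that is, of functions $z:\cL_n\to\R$ whose inflow equals their outflow at every vertex. For $m\le n$ define
\[
(\pi_mz)(u)=\sum_{w\text{ begins with }u}z(w)\quad(u\in\cL_m),\qquad
\Phi(z)=\sum_{w\in\cL_n}z(w)\Phi(w_0).
\]
Since $z$ is a circulation, the letter $w_0$ in the last sum may be replaced by $w_i$ for any fixed $i$. A closed path spells a multicycle, and we use one symbol for the path, the multicycle and the circulation that counts its edges. Taking prefixes projects paths of $G_n$ to paths of $G_m$.

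The function $x_n(w)=\mu[w]$ is a strictly positive circulation with $\Phi(x_n)=(1,\rv_\varphi(\mu))$. Hence every edge of $G_n$ lies on a closed path, and $Z_n$ is spanned by the simple closed paths. These have length at most $p(n)$.

\begin{lemma}\label{linear}
There is $C_1\ge2$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $O_1,\dots,O_s$ be closed paths in $G_n$ of length at most $T$, and let $1\le m\le n-C_1\log(nT)$. Every linear relation among the vectors $\Phi(O_i)$ also holds among the $\pi_mO_i$.
\item[(b)] Let $1\le m\le n-C_1\log(np(n))$. If $z\in Z_n$ and $\Phi(z)=0$, then $\pi_mz=0$. In particular $\dim\pi_mZ_n\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subfamily of the $O_i$ whose $\Phi$-vectors form a basis of their span. For any other member $O$, Cramer's rule gives a relation $a\Phi(O)=\sum a_i\Phi(O_i)$ over this subfamily, with $a\neq0$ and integer coefficients of size $O(T^k)$. Moving the negative terms across, we get two multicycles with the same $\Phi$-vector and length $O(T^{k+1})$. By rigidity the relation also holds for the projections, if $C_1$ is large. These relations generate all the others, which proves (a). Part (b) is (a) for the simple closed paths.
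\end{proof}

A vertex of a subgraph $U\subset G_j$ is {\it special} in $U$ if it has at least two incoming or at least two outgoing edges in $U$. Let $U^L$ be the set of words of length $j+L$ all of whose subwords of length $j$ are edges of $U$. These words are the paths with $L+1$ edges in $U$. Such a word is {\it plain} if the path meets no special vertex of $U$.

\begin{lemma}\label{extension}
Let $U\subset G_j$ be a union of closed paths with at most $B$ special vertices. Let $1\le L\le j-2$ and $B'=(B(L+2)\#\cA)^2$.
\begin{enumerate}
\item[(a)] At most $B'$ words in $U^L$ are not plain.
\item[(b)] Let $V\subset G_{j+L}$ be a union of closed paths whose edges belong to $U^L$. Then $V$ has at most $2B'$ special vertices. The numbers of its edges and of its connected components exceed those of $U$ by at most $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $j+L\le2(j-1)$, a word in $U^L$ is determined by the first and last vertices of its path. If it is not plain, its first vertex is determined by the first special vertex on the path, the position of that vertex and the edge entering it. The last vertex is determined in the same way. This proves (a).

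A special vertex of $V$ is an endpoint of an edge that is not plain. A plain edge is determined by its prefix of length $j$. A component of $V$ with only plain edges is the unique lift of a component of $U$ that is a simple cycle. This proves (b).
\end{proof}

\subsection{Growth of the number of words}

\begin{lemma}\label{entropy}
We have $\log p(n)=o(n)$.
\end{lemma}

\begin{proof}
Let $H=\lim\frac1n\log p(n)=\inf\frac1n\log p(n)$ and suppose that $H>0$. Fix $\varepsilon>0$ with $2\varepsilon<H$ and $2C_1\varepsilon<1$. Let $n$ be large and even, and put $t=\lceil e^{\varepsilon n}\rceil$ and $T=2tn$. Call an edge of $G_n$ {\it short} if it lies on a closed path of length at most $T$. By Lemma \ref{linear}(a), the words of length $n/2$ occurring in such closed paths already occur in $k$ of them. So there are at most $(kT)^2$ short edges.

Cut a word in $\cL_{tn}$ into $t$ blocks of length $n$. A block that is not short cannot occur twice. Two such blocks cannot occur in opposite orders in two different words, since the two connecting paths would form a closed path of length at most $T$. Thus the word is determined by its short blocks, their positions, and the {\it set} of its other blocks. Using $t^s/s!\le e^t$, we obtain
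\[
e^{tnH}\le p(tn)\le\sum_{s=0}^t\binom ts\frac{p(n)^s}{s!}(kT)^{2(t-s)}
\le e^t\Big(\frac{p(n)}t+(kT)^2\Big)^t .
\]
Hence $e^{nH-1}\le p(n)e^{-\varepsilon n}+(kT)^2$, which is false for large $n$.
\end{proof}

\begin{lemma}\label{stretched}
We have $\log p(n)\le n^{o(1)}$.
\end{lemma}

\begin{proof}
Fix an even integer $r\ge6$. By Lemma \ref{entropy}, for large $m$ we may apply Lemma \ref{linear}(b) with $n=2m$. A word in $\cL_{rm}$ is a path in $G_{2m}$. If two such paths have the same endpoints and the same sum of $\Phi$, then their difference is a circulation $z$ with $\Phi(z)=0$, so $\pi_mz=0$. The subwords of length $m$ that are not counted by $\pi_m$ lie in the common last vertex. Hence the two words have the same set of subwords of length $m$.

This set has at most $rm$ elements, and the word is a concatenation of $r$ of them. The sum of $\Phi$ takes $O((rm)^d)$ values. Therefore
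\[
\log p(rm)\le2\log p(2m)+C_r\log m
\]
for all large $m$. Iterating along a geometric progression of ratio $r/2$ gives $\log p(n)=O(n^{\log2/\log(r/2)})$. Now let $r\to\infty$.
\end{proof}

For large $n$ put
\[
\ell=\ell(n)=2+\lceil C_1\log(2n\,p(2n))\rceil .
\]
Then $\ell=n^{o(1)}$ and $p(2n)\le2^\ell$. Moreover, for $\ell<j\le2n$,
\begin{equation}\label{R}
z\in Z_j,\quad\Phi(z)=0\quad\Longrightarrow\quad\pi_{j-\ell}z=0 .
\end{equation}

\subsection{Scarcity of special words}

\begin{proposition}\label{special}
The graph $G_n$ has at most $n^{o(1)}$ special vertices. In particular $p(n)\le n^{1+o(1)}$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, because $p(n)-p(n-1)$ is at most $\#\cA$ times the number of special vertices. We prove the bound $\ell^{O(1)}$, with exponents depending only on $d$ and $\#\cA$.

\smallskip
{\it Step 1: a basis of short closed paths.}
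For $T\in\{1,2,4,\dots,2^\ell\}$ let $W_j(T)\subset\R^k$ be the span of the vectors $\Phi(O)$, where $O$ ranges over the closed paths in $G_j$ of length at most $T$. We have $W_{j+1}(T)\subset W_j(T)$, and for each $T$ the inclusion is strict for at most $k$ values of $j$. Hence there is an interval
\[
I=[j_0,\ j_0+(2k+1)\ell]\subset[n-\ell^{O(1)},\ n]
\]
on which none of these spaces depends on $j$.

Choose closed paths $O_1,\dots,O_r$ in $G_{\max I}$, with $r\le k$, and powers of two $T_1\le\dots\le T_r$, as follows. The length of $O_i$ is at most $T_i$, and for each $T$ the vectors $\Phi(O_i)$ with $T_i\le T$ form a basis of $W_j(T)$, $j\in I$. Put $T_{r+1}=\infty$ and $j_i=j_0+2i\ell$. Let $U_i\subset G_{j_i}$ be the union of the projections of $O_1,\dots,O_i$, with $U_0=\emptyset$. We claim:
\begin{equation}\label{cover}
\begin{gathered}
\text{if $j\in I$ and $j\ge j_i+\ell$, then every closed path in $G_j$}\\
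\text{of length at most $T_{i+1}/2$ projects into $U_i$.}
\end{gathered}
\end{equation}
Indeed, its $\Phi$-vector is a linear combination of $\Phi(O_1),\dots,\Phi(O_i)$. By \eqref{R}, its projection to $G_{j_i}$ is the same combination of their projections.

In particular $U_r=G_{j_r}$. By Lemma \ref{extension}(b), it suffices to prove by induction on $i$ that $U_i$ has at most $\ell^{O(1)}$ special vertices.

\smallskip
{\it Step 2: decomposition into pieces.}
Let $1\le i\le r$, assume the bound for all smaller indices, and put $b=j_i-\ell$. For $a<i$ let $S_a\subset G_b$ be the union of the closed paths of length at most $T_{a+1}/2$. The graph $S_0$ is empty. By \eqref{cover}, the induction hypothesis and Lemma \ref{extension}(b), there is $c=O(1)$ such that, for $1\le a<i$, the graph $S_a$ has at most $\ell^c$ special vertices, at most $\ell^c$ components and at most $\ell^cT_a$ edges.

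Let $a$ be the largest index in $[1,i-1]$ with $T_{a+1}\ge4\ell^cT_a$, and let $a=0$ if there is none. Put $S=S_a$ and $R=T_{a+1}/4$. Then $S$ is the union of the closed paths of $G_b$ of length at most $2R$. It has at most $R$ edges, and it contains the projections of $O_1,\dots,O_a$. The maximality of $a$ gives $T_i\le\ell^{O(1)}R$. If $R<1$, then $U_i$ has only $\ell^{O(1)}$ edges and we are done. So let $R\ge1$.

Project $O_{a+1},\dots,O_i$ to $G_b$ and cut them into $\ell^{O(1)}$ arcs of length at most $R$. Suppose that two edges of an arc lie in the same component of $S$. This component is strongly connected, so the part of the arc between the two edges can be completed to a closed path of length at most $2R$. Hence that part lies in $S$.

It follows that $O_{a+1},\dots,O_i$ split into $\ell^{O(1)}$ {\it pieces} of length at most $R$. Each piece is either {\it inner}, with all its edges in $S$, or {\it outer}, with no edge in $S$. We regard $O_1,\dots,O_a$ as closed inner pieces. The union of two outer pieces has at most $2R$ edges, none of them in $S$. Therefore it contains no closed path.

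\smallskip
{\it Step 3: counting branch points.}
An edge of $U_i$ consists of $\ell+1$ consecutive edges of $G_b$ along one of $O_1,\dots,O_i$. Call it {\it regular} if these can be taken in a single piece. Only $\ell^{O(1)}$ edges of $U_i$ are not regular.

Consider a vertex of $U_i$ with two distinct regular outgoing edges. They have the same prefix of length $b$, so both come from inner pieces or both come from outer pieces. In the first case they are words of $S^\ell$ that are not plain. By Lemma \ref{extension}(a), this accounts for $\ell^{O(1)}$ vertices.

For the second case fix two outer pieces $\alpha,\alpha'$, and let $\tilde\alpha,\tilde\alpha'$ be the paths in $G_{j_i}$ formed by their regular edges. Their union contains no closed path. So the vertices $u_0,\dots,u_s$ that $\tilde\alpha$ and $\tilde\alpha'$ leave along different edges occur in the same order on both. Following either path between consecutive vertices $u_t$, we obtain $2^s$ distinct paths from $u_0$ to $u_s$.

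Their projections to $G_b$ are distinct, because a path in $G_{j_i}$ is determined by its projection and its last vertex. These projections lie in the acyclic graph $\alpha\cup\alpha'$, so their edge counts are $2^s$ distinct vectors with entries in $\{0,1\}$. The differences of these vectors lie in $\pi_bZ_{j_i}$, which has dimension at most $k$ by \eqref{R}. An affine space of dimension at most $k$ contains at most $2^k$ vectors with entries in $\{0,1\}$, since some $k$ coordinates are injective on it. Hence $s\le k$.

Summing over all pairs of pieces, we find that $U_i$ has $\ell^{O(1)}$ vertices with two outgoing edges. The sums of the in-degrees and of the out-degrees are equal, and all degrees lie between $1$ and $\#\cA$. So the same type of bound holds for vertices with two incoming edges. This completes the induction.
\end{proof}

\subsection{Rational rotation vectors and finiteness of the support}\label{sec:rational}
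The {\it lifetime} $\tau(P)\le\infty$ of a periodic orbit $P$ is the supremum of the lengths $j$ such that all words of length $j$ in $P$ belong to $\cL_j$. Thus $P$ is a closed path in $G_j$ for $2\le j\le\tau(P)$.

A closed {\it undirected} walk in $G_N$ defines a circulation, in which an edge traversed backwards counts as $-1$.

\begin{lemma}\label{undirected}
Let $\gamma$ be a closed undirected walk in $G_N$ with at most $L$ edges, where $1\le L\le N/8$. Then either $\Phi(\gamma)=0$, or $\Phi(\gamma)$ is a multiple of $\Phi(P)$ for a periodic orbit $P$ of period at most $L$ with $\tau(P)\ge N-3L-1$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_e=v_0$ be the vertices of the walk. Put $s_0=0$ and $s_{i+1}=s_i\pm1$, with the plus sign for a forward step. Write the word $v_i$ on the interval $[s_i,s_i+N-1)$ of $\Z$. Consecutive words agree where they overlap, so all of them restrict to one word $y$ on $[L,N-1-L)$.

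Compute $\Phi(\gamma)$ using the letter of index $i_0=\lfloor N/2\rfloor$ of each edge. A step between the offsets $t$ and $t+1$ contributes $\pm\Phi(y_{i_0+t})$, with the sign of its direction. So the sum telescopes, and $\pm\Phi(\gamma)$ is the sum of $\Phi$ over $|s_e|$ consecutive letters of $y$. If $s_e=0$, this sum vanishes.

Otherwise $v_e=v_0$ shows that $y$ has period $|s_e|\le L$. Let $P$ be the periodic orbit containing $y$ with this period. Then $\Phi(\gamma)$ is a multiple of $\Phi(P)$. Every word of $P$ of length $N-3L-1$ occurs in $y$, and hence in $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose that $K$ is infinite. Then $p(j)>j$ for all $j$, by the Morse--Hedlund theorem.

\smallskip
{\it Step 1: the denominators.}
The rational vector $\Phi(x_{2j})=(1,\rv_\varphi(\mu))$ is a linear combination of linearly independent vectors $\Phi(O_i)$, where the $O_i$ are simple closed paths in $G_{2j}$. By Cramer's rule the coefficients are rational, with a common denominator of size $O(p(2j)^k)$. For large $j$, Lemma \ref{linear}(b) shows that $x_j$ is the same combination of the integer vectors $\pi_jO_i$.

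Let $q(j)$ be the least common denominator of the numbers $\mu[w]$, $w\in\cL_j$. These numbers are positive and add up to $1$, so $q(j)\ge p(j)$. With Proposition \ref{special} we get
\begin{equation}\label{q}
j<q(j)\le j^{k+1}\qquad\text{for all large }j.
\end{equation}
Clearly $q(j)$ divides $q(j+1)$.

\smallskip
{\it Step 2: a range in which no short orbit disappears.}
Let $m$ be large, and let $\mathcal P$ be the set of periodic orbits of period at most $m$ and lifetime at least $4m$. Two points of period at most $m$ that agree on $2m$ symbols are equal. So a word of length at least $2m$ occurs at most once in all the orbits of $\mathcal P$ together. By Lemma \ref{linear}(b), applied to the projection from $G_{4m}$ to $G_{2m}$, the vectors $\Phi(P)$ with $P\in\mathcal P$ are linearly independent. Hence $\#\mathcal P\le k$.

Put $E=k+2$ and $n_i=m^{E^{2i}}$ for $1\le i\le k+1$. The intervals $[n_i/2,\,2n_i^E]$ are pairwise disjoint. We can therefore choose $n=n_i$ such that
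\begin{equation}\label{nodeath}
\tau(P)\notin[n/2,\ 2n^E]\qquad\text{for all }P\in\mathcal P .
\end{equation}
We shall prove that $q(j+1)=q(j)$ for $n\le j\le n^E$. Then $q(n^E)=q(n)\le n^{k+1}<n^E$, which contradicts \eqref{q}.

\smallskip
{\it Step 3: the denominator does not grow in this range.}
Fix such a $j$, and put $\ell=\ell(j)$ and $N=j+1+\ell$. The edges of $G_N$ are paths in $G_j$. Let $H$ be the subgraph of $G_N$ formed by the edges that are not plain. By Proposition \ref{special} and Lemma \ref{extension}(a), $H$ has at most $j^{o(1)}$ edges. Since $j$ is bounded by a fixed power of $m$, this number is at most $m$.

A plain edge is the only extension in $\cL_N$ of its prefix of length $j$, so it has the same measure as that prefix. Hence the circulation $X=q(j)x_N$ takes integer values outside $H$. Choose a spanning forest of $H$. Subtract from $X$ real multiples of the fundamental undirected cycles of $H$, so as to make it vanish on the edges of $H$ outside the forest. The resulting circulation $Y$ is integer valued outside a forest. Removing leaves one at a time shows that it is integer valued everywhere. Thus
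\[
X=Y+z,
\]
where $Y$ is integer valued and $z$ is a real combination of closed undirected walks with at most $m$ edges.

By Lemma \ref{undirected}, $\Phi(z)=\sum_Pt_P\Phi(P)$ with real coefficients $t_P$, where the sum runs over distinct orbits of period at most $m$ with $\tau(P)\ge N-3m-1\ge n/2$. These orbits belong to $\mathcal P$. By \eqref{nodeath} they satisfy $\tau(P)>2n^E\ge N$, so they are closed paths in $G_N$. Now \eqref{R}, applied to $z-\sum t_PP$, gives
\begin{equation}\label{int}
q(j)\,x_{j+1}=\pi_{j+1}Y+\sum_Pt_P\,\pi_{j+1}P .
\end{equation}
Projecting once more, we see that $\sum t_P\,\pi_jP=q(j)x_j-\pi_jY$ is integer valued. The vectors $\pi_jP$ have entries in $\{0,1\}$ and disjoint supports, so every $t_P$ is an integer. By \eqref{int}, $q(j)x_{j+1}$ is integer valued. Hence $q(j+1)=q(j)$, as required.

\smallskip
We conclude that $K$ is finite, so it is a union of periodic orbits. For large $j$ these orbits have no word of length $j$ in common. By Lemma \ref{linear}(b) their $\Phi$-vectors are linearly independent, and $\mu$ is elementary.
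\end{proof}

\section{Typical property for constrained ergodic optimization}\label{sec:typical}

A subset of $\Lip(\Omega)$ is {\it prevalent} if it contains a Borel set all of whose translates have full measure for one compactly supported Borel probability measure. Prevalent sets are dense, and countable intersections of prevalent sets are prevalent \cite{HSY}.

\subsection{Isolation of optimal multicycles}
For $v\in\Z^k$ let $\mathcal C_v$ be the set of multicycles $\Gamma$ with $\Phi(\Gamma)=v$. It is finite, because the length $T$ of these multicycles is the first coordinate of $v$. We call $\Gamma\in\mathcal C_v$ {\it $\eta$-optimal} for $f$ if $\Gamma(f)\ge\Gamma'(f)-\eta$ for all $\Gamma'\in\mathcal C_v$.

Let $\mathcal G$ be the set of $f\in\Lip(\Omega)$ for which there is $c>0$ with the following property. For every $m\ge1$ and every $v$, any two multicycles in $\mathcal C_v$ that are $c\,\theta^m(mT)^{-d-5}$-optimal for $f$ contain each word of length $m$ the same number of times. This is a Borel set.

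\begin{proposition}\label{isolation}
The set $\mathcal G$ is prevalent.
\end{proposition}

\begin{proof}
Let $t=(t_w)$ be independent random variables with density $e^{-s}$ on $[0,\infty)$, indexed by the admissible words. Put $b_m=m^{-3}\theta^m$ and
\[
\xi_t=\sum_{m\ge1}b_m\sum_{|w|=m}t_w\chi_{[w]} .
\]
The $m$-th term has norm at most $2m^{-3}\max_{|w|=m}t_w$, and this maximum has expectation $O(m)$. So the series converges almost surely in the closure of the locally constant functions. That space is separable, so the law of $\xi_t$ gives positive mass to a compact set. It is therefore enough to prove that $f_0+\xi_t\in\mathcal G$ almost surely, for each $f_0\in\Lip(\Omega)$.

Fix $m$, $\eta>0$ and $v$ with $\mathcal C_v\neq\emptyset$. Let $\Gamma_t$ maximize $\Gamma(f_0+\xi_t)$ over $\mathcal C_v$, with ties broken by a fixed order. This also makes sense when one coordinate of $t$ is negative. For $|w|=m$ put $s_w(t)=\Gamma_t[w]$. Comparing the maximizers for two values of $t_w$ shows that $s_w$ is nondecreasing in $t_w$. Put $\delta=2\eta/b_m$, and let $t^w$ be obtained from $t$ by subtracting $\delta$ from $t_w$.

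Suppose that some $\eta$-optimal $\Gamma$ differs from $\Gamma_t$ on words of length $m$. Both have length $T$, so $\Gamma[w]\le s_w(t)-1$ for some $w$ of length $m$. In passing from $t$ to $t^w$, every multicycle that contains $w$ at least $s_w(t)$ times loses at least $2\eta$ more than $\Gamma$ does. It is then strictly worse than $\Gamma$. Hence $s_w(t^w)\le s_w(t)-1$, and the probability of this event is at most
\[
\sum_{|w|=m}\mathbb E\big[s_w(t)-s_w(t^w)\big].
\]
Since $s_w\ge0$ and $t_w$ is exponentially distributed, $\mathbb E\,s_w(t^w)\ge e^{-\delta}\,\mathbb E\,s_w(t)$. Since $\sum_ws_w(t)=T$, the sum is at most
\[
(1-e^{-\delta})T\le2\eta T/b_m .
\]

Take $\eta=c\,\theta^m(mT)^{-d-5}$. The bound becomes $2c\,m^{-d-2}T^{-d-4}$. There are $O(T^d)$ vectors $v$ for each $T$, so the sum over all $m$ and $v$ is $O(c)$. Letting $c\to0$ completes the proof.
\end{proof}

\subsection{Typical periodicity}
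We use the following standard form of Ma\~n\'e's lemma (see \cite{CLT,Bou01,Boc}).

\begin{lemma}\label{mane}
Let $X$ be a finite disjoint union of irreducible subshifts of finite type. There is $C>0$ with the following property. If $g\in\Lip(X)$ satisfies $\int g\,d\nu\le0$ for all $\nu\in\cM_\sigma(X)$, then there is $u\in\Lip(X)$ with $\|u\|\le C\|g\|$ and $g+u-u\circ\sigma\le0$.
\end{lemma}

One can take $u(x)=\sup\{\sum_{i<n}g(\sigma^iy):n\ge0,\ y\in X,\ \sigma^ny=x\}$.

\begin{proposition}\label{rigid}
If $f\in\mathcal G$ and $h\in\Rot(\varphi)$, then every $\mu\in\cM^\varphi_h(f)$ is rigid.
\end{proposition}

\begin{proof}
The masses of the words of length two under an invariant measure form a circulation, which is a nonnegative combination of simple cycles of the transition graph. So $\Rot(\varphi)$ is the polytope spanned by the rotation vectors of these cycles. Let $D$ be the face of this polytope that contains $h$ in its relative interior. Let $\Omega'$ be the Markov shift on the union of the simple cycles whose rotation vectors lie in $D$.

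An invariant measure is supported on $\Omega'$ if and only if its rotation vector lies in $D$. Indeed, if the vector lies in the face $D$, then so do the vectors of all cycles in its decomposition. Conversely, a nonnegative circulation on $\Omega'$ is dominated by a multiple of the sum of the chosen cycles, so its rotation vector lies in $D$ as well.

The concave function $h'\mapsto\beta^\varphi_{h'}(f)$ on $D$ has a supporting affine function at $h$. Hence there is $\lambda\in\R^k$ such that $\int(f+\lambda\cdot\Phi)\,d\nu\le0$ for all $\nu\in\cM_\sigma(\Omega')$, with equality for $\nu=\mu$. Lemma \ref{mane} gives a Lipschitz function
\[
F=f+\lambda\cdot\Phi+u-u\circ\sigma\le0\quad\text{on }\Omega'.
\]
Since $\int F\,d\mu=0$, it vanishes on $\supp\mu$.

Let $\Gamma\in\mathcal C_v$ have length $T$, and suppose that all its words of length $n\ge2$ have positive $\mu$-measure. Then $\Gamma$ is supported on $\Omega'$, and each of its points is within $\theta^n$ of $\supp\mu$. Thus $\Gamma(F)\ge-\|F\|T\theta^n$. Any $\Gamma'\in\mathcal C_v$ has the same rotation vector, so it is supported on $\Omega'$ and $\Gamma'(F)\le0$. It follows that $\Gamma$ is $\|F\|T\theta^n$-optimal for $f$.

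If $C_0$ is large and $1\le m\le n-C_0\log(nT)$, then $\|F\|T\theta^n\le c\,\theta^m(mT)^{-d-5}$. Rigidity now follows from the definition of $\mathcal G$.
\end{proof}

The next lemma is the constrained form of the locking property of periodic orbits \cite{YH,CLT}.

\begin{lemma}\label{locking}
Let $\mu\in\cM^\varphi_h(f)$ be elementary, and put $\rho_\mu=\dist(\cdot,\supp\mu)$. For every $\varepsilon>0$, we have $\cM^\varphi_h(f')=\{\mu\}$ for all $f'$ in a neighborhood of $f-\varepsilon\rho_\mu$.
\end{lemma}

\begin{proof}
Let $g\in\Lip(\Omega)$. By linear independence, there is $\lambda\in\R^k$ such that $g-\lambda\cdot\Phi$ has zero sum over each orbit in $\supp\mu$. So there is a locally constant function $u$ such that $G=g-\lambda\cdot\Phi+u-u\circ\sigma$ vanishes on $\supp\mu$. We can choose $\lambda$ and $u$ to depend linearly on $g|_{\supp\mu}$. Then $|G|\le C\|g\|\rho_\mu$, where $C$ depends only on $\mu$.

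For $\nu\in\rv_\varphi^{-1}(h)$ and $f'=f-\varepsilon\rho_\mu+g$ we obtain
\[
\int f'\,d\nu-\int f'\,d\mu\le-\varepsilon\int\rho_\mu\,d\nu+\int G\,d\nu
\le-(\varepsilon-C\|g\|)\int\rho_\mu\,d\nu .
\]
If $C\|g\|<\varepsilon$, the right-hand side is negative unless $\nu$ is supported on $\supp\mu$. In that case $\nu=\mu$ by affine independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal O$ be the set of functions that have a neighborhood on which the relative maximizing measure is unique and equal to one fixed elementary measure. This set is open, so it suffices to show that it is prevalent.

The class $\rv_\varphi^{-1}(h)$ contains only countably many elementary measures, since each is determined by its support. For such a measure $\mu$, consider the Borel set
\[
\mathcal N_\mu=\{f:\mu\in\cM^\varphi_h(f)\}\setminus\mathcal O .
\]
By Lemma \ref{locking}, it meets each line parallel to $\rho_\mu$ in at most one point. (If $\rho_\mu=0$, the lemma shows that it is empty.) Lebesgue measure on a segment in this direction shows that the complement of $\mathcal N_\mu$ is prevalent.

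Let $f\in\mathcal G$. By Proposition \ref{rigid} and Theorem \ref{structure}, $f$ has an elementary relative maximizing measure. Hence $\mathcal O\supset\mathcal G\setminus\bigcup_\mu\mathcal N_\mu$, and this set is prevalent by Proposition \ref{isolation}.
\end{proof}

\appendix

\section{On irrational rotation vectors}\label{app}

We confine the relative maximizing measures to a subshift in which two blocks must occur in an irrational proportion. We then add a repulsion between blocks, so that mixing two periodic patterns is always better than keeping them apart.

\begin{proof}[Proof of Theorem \ref{irrational}]
{\it Step 1: the subshift.}
Fix a symbol $o$. A {\it loop} is an admissible word that begins with $o$ and can be followed by $o$. It is {\it prime} if it contains $o$ only once. Every loop is a concatenation of prime loops in exactly one way. Since $\Omega$ is not a single orbit, there are two distinct prime loops $a$ and $b$.

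The rotation vectors of the loops that begin and end with $b$ are dense in $\Rot(\varphi)$. Choose such loops $D_0,\dots,D_d$ whose rotation vectors span a simplex with $h$ in its interior. Let $r$ exceed the number of prime loops in each $D_i$, and define the {\it blocks} $A_i=a^rD_i^t$. We take $t$ so large that $h$ is interior to the simplex spanned by the rotation vectors of the blocks, and that $\theta^{|A_i|}\le1/4$ for all $i$. In any concatenation of blocks, the word $a^ro$ occurs exactly at the beginnings of the blocks.

Write $(1,h)=\sum n_i\Phi(A_i)$, with all $n_i>0$. If all ratios $n_i/n_j$ were rational, then $\sum n_i|A_i|=1$ would make $h$ rational. After relabeling, $n_0/n_1$ is irrational.

Let $X$ consist of all shifts of infinite concatenations of $A_0$ and $A_1$, together with the orbits of $A_i^\infty$ for $i\ge2$. Blocks can be recognized locally, so $X$ is a disjoint union of irreducible subshifts of finite type. In every invariant measure on $X$ with rotation vector $h$, the block $A_i$ has frequency $n_i$.

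Choose $R$ such that $X$ is determined by its words of length $R$. Let $\psi(x)=0$ if $x_0\cdots x_{R-1}$ is a word of $X$, and $\psi(x)=1$ otherwise. Then
\begin{equation}\label{dist}
\dist(\cdot,X)\le\sum_{i\ge0}\theta^i\,\psi\circ\sigma^i .
\end{equation}

For an infinite concatenation $y$ of $A_0$ and $A_1$, let $\kappa(y)=\sum\theta^s$, where $s$ ranges over the starting positions of its blocks $A_1$. Define $g$ on $X$ by $g(A_1y)=-\kappa(y)$ for all such $y$, and by $g=0$ at all other points. This function is Lipschitz, and we extend it to an element of $\Lip(\Omega)$. We shall show that, for large $M$, the theorem holds for all functions
\[
f=g-M\psi+g',\qquad\|g'\|<(1-\theta)/5 .
\]

\smallskip
{\it Step 2: confinement to $X$.}
The point $h$ is interior to the rotation set of $\varphi|_X$. As in the proof of Proposition \ref{rigid}, there are $\lambda$ and $u$ such that $F=g+g'+\lambda\cdot\Phi+u-u\circ\sigma$ is nonpositive on $X$, and has zero integral for some $\nu_0\in\cM_\sigma(X)$ with rotation vector $h$. Since $h$ is interior, $\lambda$ is bounded independently of $g'$, and by Lemma \ref{mane} so is $\|u\|$. Extend $u$ to $\Omega$ with the same Lipschitz constant.

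Then $F\le C\,\dist(\cdot,X)$ on $\Omega$, where $C$ depends neither on $g'$ nor on $M$. By \eqref{dist}, every $\nu\in\rv_\varphi^{-1}(h)$ satisfies
\[
\int f\,d\nu-\int f\,d\nu_0\le\Big(\frac C{1-\theta}-M\Big)\int\psi\,d\nu .
\]
Fix $M>C/(1-\theta)$. Then every relative maximizing measure of $f$ is supported on $X$.

\smallskip
{\it Step 3: an exchange.}
Suppose that $\mu\in\cM^\varphi_h(f)$ has finite support. Since $n_0/n_1$ is irrational, the support contains two periodic concatenations of $A_0$ and $A_1$ in different proportions. The corresponding binary sequences have subwords of equal length whose numbers of ones differ by at least two. A set of binary words that is closed under taking subwords and contains such a pair also contains a pair of the form $1w1$, $0w0$ \cite[Proposition 2.1.3]{Lot}.

Hence there are two bi-infinite periodic sequences $y=y^-.y^+$ and $z=z^-.z^+$, whose orbits are charged by $\mu$, of the form
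\[
y=\cdots A_1\,.\,WA_1\cdots,\qquad z=\cdots A_0\,.\,WA_0\cdots .
\]
Here $W$ is a possibly empty concatenation of blocks. Let $T$ be a large common period, and let $Y$ and $Z$ be the prefixes of $y^+$ and $z^+$ of length $T$. Let $\Gamma$ be the sum of the multicycles spelled by $Y$ and by $Z$, and let $\Gamma'$ be the multicycle spelled by $YZ$. Then $\Phi(\Gamma)=\Phi(\Gamma')$.

Write $y^{(i)}$ and $z^{(i)}$ for the last $i$ symbols of $y^-$ and $z^-$. For a Lipschitz function $G$, the difference $\Gamma'(G)-\Gamma(G)$ tends, as $T\to\infty$, to
\[
\Delta(G)=\sum_{i\ge1}\Big[G(y^{(i)}z^+)-G(y^{(i)}y^+)+G(z^{(i)}y^+)-G(z^{(i)}z^+)\Big].
\]
All the points in this sum belong to $X$, so $\Delta(\psi)=0$. Since $y^+$ and $z^+$ both begin with $W$,
\[
|\Delta(g')|\le\frac{2\|g'\|}{1-\theta}\,\theta^{|W|}\le\frac25\,\theta^{|W|}.
\]
Let $\kappa^-(y^-)=\sum\theta^s$, where $s$ ranges over the distances from the ends of the blocks $A_1$ of $y^-$ to the origin. The definition of $g$ gives
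\[
\Delta(g)=\big(\kappa^-(y^-)-\kappa^-(z^-)\big)\big(\kappa(y^+)-\kappa(z^+)\big).
\]
Since $\theta^{|A_i|}\le1/4$, the first factor is at least $1-\frac13$ and the second is at least $(1-\frac13)\theta^{|W|}$. Therefore $\Delta(f)\ge(\frac49-\frac25)\theta^{|W|}>0$, and $\Gamma'(f)>\Gamma(f)$ for large $T$.

For small $\varepsilon>0$, the measure $\mu+\varepsilon(\Gamma'-\Gamma)$ is an invariant probability measure with rotation vector $h$. It gives $f$ a larger integral than $\mu$ does, which is a contradiction.
\end{proof}

\begin{thebibliography}{HLMXZ}

\bibitem[BV]{BV} R. Beier and B. V\"ocking, {\it Typical properties of winners and losers in discrete optimization}, SIAM J. Comput. 35 (2006).

\bibitem[Boc]{Boc} J. Bochi, {\it Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proc. ICM 2018, arXiv:1712.01612.

\bibitem[BZ]{BZ} J. Bochi and Y. Zhang, {\it Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. (2016).

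\bibitem[Bou00]{Bou00} T. Bousch, {\it Le poisson n'a pas d'ar\^etes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000).

\bibitem[Bou01]{Bou01} T. Bousch, {\it La condition de Walters}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[BQ]{BQ} X. Bressaud and A. Quas, {\it Rate of approximation of minimizing measures}, Nonlinearity 20 (2007).

\bibitem[Con]{Con} G. Contreras, {\it Ground states are generically a periodic orbit}, Invent. Math. 205 (2016).

\bibitem[CLT]{CLT} G. Contreras, A. O. Lopes and Ph. Thieullen, {\it Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[DLZ]{DLZ} J. Ding, Z. Li and Y. Zhang, {\it On the prevalence of the periodicity of maximizing measures}, Adv. Math. 438 (2024).

\bibitem[GSZ]{GSZ} R. Gao, W. Shen and R. Zhang, {\it Typicality of periodic optimization over an expanding circle map}, arXiv:2501.10949.

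\bibitem[GL]{GL} E. Garibaldi and A. O. Lopes, {\it Functions for relative maximization}, Dyn. Syst. 22 (2007).

\bibitem[HKL]{HKL} Z. Hao, I. Koval and Z. Li, {\it Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744.

\bibitem[HLMXZ]{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, {\it Ergodic optimization theory for a class of typical maps}, arXiv:1904.01915.

\bibitem[Hub]{Hub} J. Hubbard, {\it Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts}, Phys. Rev. B 17 (1978).

\bibitem[HO]{HO} B. R. Hunt and E. Ott, {\it Optimal periodic orbits of chaotic systems occur at low period}, Phys. Rev. E 54 (1996).

\bibitem[HSY]{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, {\it Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem[Jen]{Jen} O. Jenkinson, {\it Optimization and majorization of invariant measures}, Electron. Res. Announc. Amer. Math. Soc. 13 (2007).

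\bibitem[Lot]{Lot} M. Lothaire, {\it Algebraic combinatorics on words}, Cambridge University Press, 2002.

\bibitem[Man]{Man} R. Ma\~n\'e, {\it Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996).

\bibitem[Mas]{Mas} D. Massart, {\it Aubry sets vs Mather sets in two degrees of freedom}, arXiv:0803.2647.

\bibitem[Mat]{Mat} J. N. Mather, {\it Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991).

\bibitem[Mor]{Mor} I. D. Morris, {\it Ergodic optimization for generic continuous functions}, Discrete Contin. Dyn. Syst. 27 (2010).

\bibitem[MS]{MS} S. Motonaga and M. Shinoda, {\it Constrained ergodic optimization for generic continuous functions}, arXiv:2211.11932.

\bibitem[MVV]{MVV} K. Mulmuley, U. V. Vazirani and V. V. Vazirani, {\it Matching is as easy as matrix inversion}, Combinatorica 7 (1987).

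\bibitem[YH]{YH} G. Yuan and B. R. Hunt, {\it Optimal orbits of hyperbolic systems}, Nonlinearity 12 (1999).

\end{thebibliography}

\end{document}
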